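\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Dscr}{\mathscr D}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\Gs}{\mathsf G}
\newcommand{\ms}{\mathsf m}
\newcommand{\cs}{\mathsf c}
\newcommand{\as}{\mathsf a}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\im}{\mathrm i}
\newcommand{\de}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
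\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Hadamard states and rough boundaries]{Hadamard states for spacetimes with rough timelike boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81T20, 35A21, 35L20}
\keywords{Hadamard states, timelike boundary, rough domains, local quasi-equivalence}

\begin{document}

\begin{abstract}
We construct pure quasi-free Hadamard states for the Klein--Gordon field confined to an arbitrary open subset of space in a globally hyperbolic spacetime. The boundary condition is any local one given by a closed subspace of $H^1$ and a lower-order form. The boundary needs no regularity, and the coefficients need only be bounded and measurable in space. This extends the theorem of Contini and Strohmaier for the Dirichlet condition on a smooth boundary. Our Hadamard condition involves only the time frequency, and for smooth data it is equivalent to their $b$-wave-front set condition. We also prove that all quasi-free Hadamard states are locally quasi-equivalent, up to the boundary, if and only if the local embeddings of the form domain into $L^2$ are of Schatten class. This holds for the Dirichlet condition on every domain, and can fail for the Neumann condition.
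\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Physically admissible states of a linear quantum field are selected by the Hadamard condition, which by the work of Radzikowski \cite{Rad} is a one-sided condition on a wave-front set. Contini and Strohmaier \cite{CS} recently extended it to globally hyperbolic spacetimes with a smooth timelike boundary. They require the one-particle distribution $\Phi$ of the state to satisfy
\begin{equation}\label{eq:CS}
\WF_b(\Phi)\subset\tilde V^+\bar M,
\end{equation}
where $\tilde V^+\bar M$ is the compressed future cone. Their main theorem is that the Klein--Gordon field with Dirichlet boundary condition has a pure quasi-free state with this property.

Many cavities of interest are not smooth. A box has edges, the boundary condition may change type along a wall, and the coefficients may jump across an interface. For a general open set there is no $b$-calculus in which to state \eqref{eq:CS}. In this paper we show that the existence theorem holds without any regularity in the spatial directions. We then determine exactly when the resulting states all define the same local representations.

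The first ingredient is the setting. The field lives on $M=\R\times\Omega$, where $\Omega$ is any open subset of a Cauchy surface and $\partial_t$ is timelike. A boundary condition is a closed subspace
\[
H^1_0(\Omega)\subset\V\subset H^1(\Omega)
\]
which is stable under smooth cutoffs, together with a local lower-order form accounting for potentials and Robin terms. The coefficients are smooth in time and locally bounded in space. We call such data an \emph{admissible system} (Definition \ref{def:system}). Every globally hyperbolic spacetime with smooth timelike boundary gives one, for any smooth real potential and for the Dirichlet condition or any smooth real Robin condition.

The second ingredient is the form of the Hadamard condition. We ask that
\[
\sup_{\|f\|_{\V'}\le1}\big\|\Phi\big(\rho(t)e^{-\im\tau t}\zeta f\big)\big\|=O(|\tau|^{-\infty}),\qquad\tau\to-\infty,
\]
for all cutoffs $\rho$ in time and $\zeta$ in space. No Fourier transform in space appears. Nothing is lost where the data are smooth, because a causal covector is future-directed exactly when it is positive on $\partial_t$.

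The third ingredient is a propagation theorem for this condition. Let $\Pi$ be a truncated projection onto negative time frequencies. Its kernel has only a simple pole on the diagonal, so its commutator with any smooth operator-valued function of $t$ is smoothing in time. The Klein--Gordon operator $P$ is a differential operator in $t$ with such coefficients, acting from $\V$ to $\V'$. Thus $Pu=0$ implies that $P\Pi u$ is smooth in time, and well-posedness carries the smoothness of $\Pi u$ from one time interval to all others. A deformation to an ultrastatic system then gives the first result.

\begin{theorem*}[A]
Every admissible system has a pure quasi-free Hadamard state. Its one-particle distribution satisfies \eqref{eq:CS} near every point at which the boundary and the coefficients are smooth and the boundary condition is of Dirichlet or Robin type.
\end{theorem*}

Without boundary, Verch \cite{Ver} proved that all quasi-free Hadamard states are locally quasi-equivalent. For regions which meet a rough boundary, the answer depends on the boundary condition through a weak Weyl bound. For compact $K$, let $\V_K$ be the space of elements of $\V$ supported in $K$.

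\begin{theorem*}[B]
For an admissible system the following are equivalent.
\begin{enumerate}[(i)]
\item Any two quasi-free Hadamard states are quasi-equivalent on the algebra of every compact region, including the regions which meet the boundary.
\item For every compact $K$ the embedding $\V_K\to L^2(\Omega)$ lies in a Schatten class $\Sch_p$ with $p=p(K)<\infty$.
\end{enumerate}
\end{theorem*}

Condition (ii) holds for the Dirichlet condition on every open set, and for every boundary condition on a Lipschitz domain. It fails for the Neumann condition on some bounded planar domains. As far as we know, (i) is new even for the smooth Dirichlet problem of \cite{CS}.

\subsection*{Comparison with existing literature}
The closest work is \cite{CS}, whose existence theorem is the smooth Dirichlet case of Theorem (A). Three ideas used below come from there: to impose the condition on the one-particle distribution, following Strohmaier, Verch and Wollenberg \cite{SVW}; to propagate it by a splitting and well-posedness, without following rays; and to compare two states by a symmetrised Cauchy--Schwarz inequality. The splitting in \cite{CS} uses the $b$-calculus and elliptic boundary regularity. Replacing it by the operator $\Pi$ is what removes the spatial regularity. The deformation argument is due to Fulling, Narcowich and Wald \cite{FNW}.

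For Robin conditions on a smooth boundary, Costeri, Dappiaggi and Ju\'arez-Aubry \cite{CDJ} construct the propagators and a reflected Hadamard parametrix, extending the half-space analysis of \cite{CDJS}. They obtain Hadamard states when the boundary is infinitesimally convex, reflections do not accumulate, and the spacetime can be deformed to a suitable static one within that class. They suggest that the method of \cite{CS} might remove the limitations of their deformation argument. Theorem (A) needs none of these hypotheses; see Remark \ref{rem:robin}. Fewster, Janssen and Rejzner \cite{FJR} treat electromagnetism on ultrastatic tubes, and Sanchez Sanchez and Schrohe \cite{SS} study adiabatic ground states for metrics of finite regularity. Conformal boundaries of anti-de Sitter type \cite{Wro,GW} are not covered here.

Time frequencies have long been used to verify the Hadamard condition for stationary states \cite{SV,SVW}, and the ellipticity of $D_t$ on the characteristic set is central to Vasy's analysis of corners \cite{Vas}. We solve the equation by the variational method of Lions and Magenes \cite{LM}. As in \cite{Ver}, quasi-equivalence is decided by the criterion of Araki and Yamagami \cite{AY}.

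\subsection*{Conventions}
\begin{itemize}
\item Metrics have signature $(+,-,\dots,-)$. A dot denotes $\partial_t$, and $\hat u(\tau)=\int e^{-\im\tau t}u(t)\de t$.
\item Scalar products $(\cdot,\cdot)$ are linear in the second slot, and dual pairings $\langle\cdot,\cdot\rangle$ are bilinear. Real spaces and operators are complexified without change of notation.
\item Cutoffs are real. A \emph{step function for an interval $I$} is a smooth $\chi\colon\R\to[0,1]$ which is $0$ in the far past and $1$ in the far future, with $\dot\chi\in C_c^\infty(I)$.
\end{itemize}

Section \ref{sec:dist} introduces the function spaces and the operator $\Pi$. Section \ref{sec:pde} contains the classical theory and the propagation theorem. Hadamard states are defined in Section \ref{sec:qft} and constructed for ultrastatic systems in Section \ref{sec:ultra}. Theorems (A) and (B) are proved in Sections \ref{sec:had} and \ref{sec:lqe}.

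\section{Distributions on a rough domain}\label{sec:dist}

Let $X$ be a smooth manifold, with or without boundary, and let $\Omega$ be an arbitrary open subset of its interior. Put $N=\R\times X$ and $M=\R\times\Omega$, and let $\bar M$ be the closure of $M$ in $N$. Fix an auxiliary complete Riemannian metric $e$ on $X$, with volume measure $\nu$. It defines the norms $\|\cdot\|_0$ and $\|\cdot\|_1$ of $L^2=L^2(\Omega)$ and $H^1(\Omega)$.

\subsection*{Form domains}
\begin{definition}
A \emph{form domain} is a closed subspace $\V$ of the real space $H^1(\Omega)$ which contains $H_0^1(\Omega)$ and is stable under multiplication by $C_c^\infty(X)$.
\end{definition}

The dual $\V'$ has norm $\|\cdot\|_{-1}$, it contains $L^2$, and cutoffs act on it by transposition. Supports are defined by means of cutoffs in $C_c^\infty(X)$ or $C_c^\infty(N)$, so they may meet the boundary. For compact $K\subset X$, let $\V_K$ and $\V'_K$ be the closed subspaces of elements supported in $K$. The space $\V_c=\bigcup_K\V_K$ is dense in $\V$, since $e$ is complete. We write $u\in\V_\loc$ if $\zeta u\in\V$ for all $\zeta\in C_c^\infty(X)$, and define $\V'_\loc$ likewise. Smoothness in $t$ with values in these spaces is also tested after multiplication by $\zeta$.

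The test spaces are
\[
\T=\bigcup_KC_c^\infty(\R;\V'_K),\qquad\T^\circ=\bigcup_KC_c^\infty(\R;\V_K).
\]
For compact $O\subset N$, the elements of $\T$ supported in $O$ form a Fr\'echet space $\T_O$ with seminorms $\sup_t\|\partial_t^jF\|_{-1}$. A linear map on $\T$ is called continuous if it is continuous on every $\T_O$. The continuous linear forms on $\T$ make up $\Dscr'(\R;\V_\loc)$. For such a form $u$ and $\zeta\in C_c^\infty(X)$, the product $\zeta u$ is a $\V$-valued distribution on $\R$.

\subsection*{Positive frequency}
\begin{definition}
A distribution $u\in\Dscr'(\R;\V_\loc)$ has \emph{positive frequency on} an open interval $I$ if, for all $\rho\in C_c^\infty(I)$ and $\zeta\in C_c^\infty(X)$,
\[
\|\widehat{\rho\zeta u}(\tau)\|_1=O(|\tau|^{-\infty})\quad\text{as }\tau\to-\infty.
\]
If $I=\R$ we omit the interval.
\end{definition}

Fix $\rho_0\in C_c^\infty(\R)$ equal to $1$ near $0$, and define a convolution in time by
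\[
\Pi u=\varpi*u,\qquad\varpi(t)=\frac{\rho_0(t)}{2\pi\im\,(t-\im0)}.
\]
Without the factor $\rho_0$, the Fourier transform of $\varpi$ would be the indicator function of $\{\tau<0\}$. Hence $\hat\varpi$ tends to $1$ at $-\infty$ and decreases rapidly at $+\infty$.

\begin{lemma}\label{lem:Pi}
\begin{enumerate}
\item Let $E_1,E_2$ be Hilbert spaces and $p\in C^\infty(\R;\mathcal L(E_1,E_2))$. Then $[\Pi,p]$ maps $\Dscr'(\R;E_1)$ into $C^\infty(\R;E_2)$.
\item A distribution $u$ has positive frequency on $I$ if and only if $\Pi u|_I\in C^\infty(I;\V_\loc)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $[\Pi,p]$ is
\[
\varpi(t-s)\big(p(s)-p(t)\big)=-\frac{\rho_0(t-s)}{2\pi\im}\int_0^1\dot p\big(s+r(t-s)\big)\de r.
\]
It is smooth and properly supported, which proves (1). By (1), $\rho\zeta\Pi u$ is smooth if and only if the compactly supported distribution $\Pi(\rho\zeta u)$ is smooth, that is, if and only if $\hat\varpi\,\widehat{\rho\zeta u}$ decreases rapidly. Since $\widehat{\rho\zeta u}$ is polynomially bounded, this amounts to its rapid decrease at $-\infty$.
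\end{proof}

\section{Rough boundaries and the Klein--Gordon operator}\label{sec:pde}

\subsection*{Admissible systems}
We distinguish a smooth metric $g$, which bounds the speed of propagation, from the coefficient tensor $\Gs$ of the equation. In the main examples $\Gs$ is a multiple of $g^{-1}$. The sets $J^\pm$ are defined using locally Lipschitz $g$-causal curves in $N$.

\begin{definition}\label{def:system}
An \emph{admissible system} on $M$ consists of a form domain $\V$ and of data $(g,\Gs,b)$ as follows.
\begin{enumerate}
\item[(G)] $g$ is a smooth Lorentzian metric on $N$ for which $\de t$ and $\partial_t$ are timelike and future-directed. For compact $O\subset N$ and $T>0$, the sets $J^\pm(O)\cap\{|t|\le T\}$ are compact.
\item[(C)] $\Gs$ is a real symmetric bilinear form on $T^*M$, with components in $C^\infty(\R;L^\infty(K\cap\Omega))$ for every compact $K\subset X$. Writing
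\[
\Gs(\tau\de t+\eta,\tau\de t+\eta)=m\tau^2+2\tau\,\eta(Y)-h(\eta,\eta),\qquad\eta\in T^*\Omega,
\]
we have $m\ge c$ and $h\ge c\,e^{-1}$ over each compact subset of $N$, for some $c>0$. Moreover $\Gs(\alpha,\alpha)\ge0$ for all $g$-causal covectors $\alpha$.
\item[(B)] $b(t)$ is a real symmetric bilinear form on $\V_c$, which on each $\V_K$ is a smooth family of bounded forms. It satisfies $b(t;\zeta u,v)=b(t;u,\zeta v)$ for $\zeta\in C_c^\infty(X)$. For all $K,T$ and $\eps>0$ there is $C$ such that
\[
|b(t;u,u)|\le\eps\|u\|_1^2+C\|u\|_0^2,\qquad u\in\V_K,\ |t|\le T.
\]
\end{enumerate}
\end{definition}

The Klein--Gordon operator of the system, boundary condition included, is defined by
\[
\langle Pu,v\rangle=-\int_M\Gs(\de u,\de v)\de t\de\nu+\int_\R b(t;u,v)\de t,\qquad v\in\T^\circ.
\]
Let $\ms$ be multiplication by $m$, let $\cs u=Yu$, and let $\as$ be the operator of the form $\int_\Omega h(\de u,\de v)\de\nu+b(t;u,v)$. Then
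\begin{equation}\label{eq:P}
Pu=\partial_t(\ms\dot u+\cs u)-\cs^t\dot u+\as u.
\end{equation}
Locally in $X$, the coefficients are smooth families of bounded operators $\ms\colon L^2\to L^2$, $\cs\colon\V\to L^2$, $\cs^t\colon L^2\to\V'$ and $\as\colon\V\to\V'$. Thus $P$ takes $\V_\loc$-valued functions or distributions of $t$ to $\V'_\loc$-valued ones. It is formally symmetric and does not enlarge supports.

\begin{example}\label{ex:smooth}
Let $(\bar M,g)$ be globally hyperbolic with smooth timelike boundary. By \cite[Theorem 1.1]{AFS}, $\bar M=\R\times X$ and $g=\beta\de t^2-g_t$, with Cauchy slices. Condition (G) is then the usual compactness of causal shadows between two Cauchy surfaces. Let $\Omega$ be the interior of $X$, write $\de\mathrm{vol}_g=\gamma\de t\de\nu$, and take $\Gs=\gamma g^{-1}$, so that $Y=0$. For smooth real $q$ and $\kappa$, define $b$ by
\[
\int_\R b(t;u,v)\de t=\int_Mquv\de\mathrm{vol}_g+\int_{\partial M}\kappa uv\de\mathrm{vol}_{\partial M}.
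\]
The bound in (B) is the trace inequality. In the interior, $P=\gamma(\Box_g+q)$. The choice $\V=H_0^1(\Omega)$ gives the Dirichlet problem of \cite{CS}, and $\V=H^1(\Omega)$ gives the Robin problem.
\end{example}

\begin{example}
Given $g$ satisfying (G), take $\Gs=\gamma g^{-1}$ and a potential as above, but let $\Omega$ be any open set. The spaces $H_0^1(\Omega)$ and $H^1(\Omega)$ give the Dirichlet and Neumann conditions. Mixed conditions arise from the closure of the functions vanishing near a closed part of $\partial\Omega$. On a Lipschitz domain one may add a Robin term with $\kappa\in C^\infty(\R;L^\infty_\loc(\partial\Omega))$ of either sign. Condition (C) also allows discontinuous media. Since $Y$ need not vanish, moving cavities are included whenever comoving coordinates satisfying (G) exist.
\end{example}

We shall use Lipschitz multipliers. If $\psi$ is locally Lipschitz on $X$, it is a uniform limit near $K$ of smooth $\psi_n$ with bounded gradients. For $u\in\V_K$ the sequence $\psi_nu$ converges weakly in $H^1$ to $\psi u$. So $\psi$ preserves $\V_K$, and $b(t;\psi u,v)=b(t;u,\psi v)$.

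\subsection*{The Klein--Gordon equation}
The hypotheses are invariant under time reversal, so we give only the retarded arguments.

\begin{theorem}[Finite propagation speed]\label{thm:speed}
Let $K\subset X$ and $O\subset N$ be compact, and let $u\in C^\infty(\R;\V_K)$ vanish in the far past. Suppose that $\langle Pu,v\rangle=0$ for all $v\in C_c^\infty(\R;\V_K)$ supported in $N\setminus O$. Then $\supp u\subset J^+(O)$.
\end{theorem}
\begin{proof}
We may assume that $u$ is real.

\emph{Step 1: The arrival time.} Fix $T$ and put
\[
\theta(x)=\min\big(T,\inf\{t:(t,x)\in J^+(O)\}\big).
\]
Since $\partial_t$ is timelike and $J^+(O)$ is closed, a point with $t<T$ lies in $J^+(O)$ exactly when $t\ge\theta(x)$. Over bounded times and in a small convex chart, all segments with $|\Delta x|\le c\,\Delta t$ are causal, for some $c>0$. Hence $\theta$ is locally Lipschitz.

Let $\sigma(t,x,\eta)=\max\{\eta(v):\partial_t+v\text{ is causal at }(t,x)\}$. A nonzero covector $\tau\de t-\eta$ is future-directed causal exactly when $\tau\ge\sigma(t,x,\eta)$. The function $\sigma$ is sublinear in $\eta$ and smooth for $\eta\ne0$. Let $x$ be an interior point at which $\theta$ is differentiable. If $\theta(x)=T$, then $\de\theta=0$ at $x$. Otherwise, for $\partial_t+v$ timelike at $(\theta(x),x)$, we have $\theta(x+sv)\le\theta(x)+s$ for small $s>0$. In both cases $\sigma(\theta(x),x,\de\theta)\le1$. So there is $L_0\geq0$ with
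\begin{equation}\label{eq:sigma}
\sigma(t,x,\de\theta)\le1+L_0|t-\theta(x)|
\end{equation}
almost everywhere in a neighbourhood of the compact set $\supp u\cap\{t\le T\}$.

\emph{Step 2: The weight.} Suppose that $t<\theta(x)$ somewhere on $\supp u$, and let $L=L_0+1$. Then $e^{-Lt}(\theta(x)-t)$ has a positive maximum $\mu$ on $\supp u\cap\{t\le T\}$, at a point $p_1=(t_1,x_1)$. We have $t_1<T$ and $p_1\notin O$. In a chart around $p_1$ put
\[
\phi=t-\theta(x)+\mu e^{Lt}+(t-t_1)^2+|x-x_1|^2.
\]
Then $\phi(p_1)=0$, and $\phi(p)\ge|p-p_1|^2$ on $\supp u$ near $p_1$. The derivative $\dot\phi$ depends only on $t$. At $p_1$ it exceeds the right side of \eqref{eq:sigma} by $\mu e^{Lt_1}$. Hence there are $\eps\in(0,1)$ and a neighbourhood $W$ of $p_1$, disjoint from $O$, in which $\dot\phi\ge1$ and $\de\phi-\eps\de t$ is almost everywhere future-directed causal.

Choose $\zeta\in C_c^\infty(W)$ equal to $1$ near $p_1$. Then $\phi\ge\delta>0$ on $\supp u\cap\supp\de\zeta$. Set $z=\zeta u$ and $\psi=e^{-\lambda\phi}$, with $\lambda\ge1$. Below, $\|\cdot\|$ is the norm of $L^2(M)$, and constants do not depend on $\lambda$.

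\emph{Step 3: The weighted estimate.} For a covector $\alpha$ with $\alpha_0=\alpha(\partial_t)>0$, let
\[
\mathsf T(\alpha)=2\dot z\,\Gs(\de z,\alpha)-\alpha_0\Gs(\de z,\de z).
\]
Writing $\de z=s\alpha+\eta$ with $\eta(\partial_t)=0$, we find $\mathsf T(\alpha)=\alpha_0\big(s^2\Gs(\alpha,\alpha)+h(\eta,\eta)\big)$. By (C) and linearity in $\alpha$, it follows that $\mathsf T(\de\phi)\ge\eps\mathsf T(\de t)\ge c|\de z|^2$. An integration by parts in $t$ gives
\[
-\int\Gs\big(\de z,\de(\psi^2\dot z)\big)=\int\psi^2\Big(\lambda\mathsf T(\de\phi)+\tfrac12\dot\Gs(\de z,\de z)\Big)\ge(c\lambda-C)\|\psi\de z\|^2.
\]
Next, $\int\psi^2z\dot z=\lambda\int\dot\phi\,\psi^2z^2$. Therefore $\lambda\|\psi z\|\le\|\psi\dot z\|$, and so $\int\|\psi z\|_1^2\de t\le C\|\psi\de z\|^2$. By (B), for every $\eps'>0$,
\[
\int b(z,\psi^2\dot z)\de t=\int\big(\lambda\dot\phi\,b-\tfrac12\dot b\big)(\psi z,\psi z)\de t\ge-(C\eps'\lambda+C_{\eps'})\|\psi\de z\|^2.
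\]
Taking $\eps'$ small and then $\lambda$ large, we obtain $\|\psi z\|^2\le\langle Pz,\psi^2\dot z\rangle$.

\emph{Step 4: Conclusion.} Let $v=\psi^2\dot z$. By hypothesis $\langle Pu,\zeta v\rangle=0$. Since $b$ is local,
\[
\langle Pz,v\rangle=\int\big(v\,\Gs(\de u,\de\zeta)-u\,\Gs(\de\zeta,\de v)\big)=O(\lambda e^{-2\lambda\delta}).
\]
Letting $\lambda\to\infty$ shows that $z=0$ on $\{\phi<\delta/2\}$. This contradicts $p_1\in\supp u$. So $t\ge\theta(x)$ on $\supp u$, and $T$ was arbitrary.
\end{proof}

\begin{theorem}\label{thm:green}
There are linear maps $G^\pm\colon\T\to C^\infty(\R;\V_\loc)$ with $PG^\pm F=F$ and $\supp G^\pm F\subset J^\pm(\supp F)$. For $F\in\T_O$ they satisfy
\begin{equation}\label{eq:energy}
\sup_{|t|\le T}\|\partial_t^jG^\pm F\|_1\le C_{O,T,j}\sum_{i\le j+1}\sup_t\|\partial_t^iF\|_{-1}.
\end{equation}
Suppose that $u\in\Dscr'(\R;\V_\loc)$ vanishes in the far past and $Pu\in C^\infty(\R;\V'_\loc)$. Then $u\in C^\infty(\R;\V_\loc)$, and $u=G^+Pu$ if $Pu\in\T$. The same holds with time reversed.
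\end{theorem}
\begin{proof}
\emph{Step 1: Solution in $\V_K$.} Let $F\in\T_O$ be real and let $K$ be compact. Choose increasing finite-dimensional subspaces of $\V_K$ with dense union. On each of them, $Pu=F$ projects to a linear ordinary differential equation. Let $u$ be its solution vanishing in the far past. Put
\[
E_j=\sum_{i\le j}\big(\|\partial_t^iu\|_1^2+\|\partial_t^{i+1}u\|_0^2\big),\qquad E_{-1}=0.
\]
Differentiating \eqref{eq:P} shows that $z=\partial_t^ju$ solves the projection of
\[
\ms\ddot z+(\cs-\cs^t)\dot z+\as z=f_1+f_2.
\]
Here $f_1$ collects the terms containing derivatives of $\ms$ and $\cs$, while $f_2$ collects $\partial_t^jF$ and the terms containing derivatives of $\cs^t$ and $\as$. For $t\le T$,
\begin{gather*}
\|f_1\|_0^2\le CE_j,\qquad\|f_2\|_{-1}^2\le C\big(E_{j-1}+\|\partial_t^jF\|_{-1}^2\big),\\
\|\dot f_2\|_{-1}^2\le C\big(E_j+\|\partial_t^{j+1}F\|_{-1}^2\big).
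\end{gather*}
On pairing with $\dot z$, the antisymmetric term drops out:
\[
\partial_t\big[\langle\ms\dot z,\dot z\rangle+\langle\as z,z\rangle-2\langle f_2,z\rangle\big]=\langle\dot\ms\dot z,\dot z\rangle+\langle\dot\as z,z\rangle+2\langle f_1,\dot z\rangle-2\langle\dot f_2,z\rangle.
\]
By (C) and (B), $\langle\as z,z\rangle\ge c\|z\|_1^2-C\|z\|_0^2$. Also $\|z(t)\|_0^2\le C\int_{-\infty}^t\|\dot z\|_0^2$. Gronwall's lemma and induction on $j$ now bound $\sup_{t\le T}E_j^{1/2}$ by the right side of \eqref{eq:energy}, uniformly in the subspace. A weak limit is a function $u\in C^\infty(\R;\V_K)$ with the same bounds, which vanishes in the far past and solves $Pu=F$ when tested against $\V_K$.

\emph{Step 2: Removal of $K$.} By Theorem \ref{thm:speed}, $\supp u\subset J^+(\supp F)$. Choose for $K$ a neighbourhood of the projection to $X$ of $J^+(O)\cap\{t\le T\}$. For $t<T$, the error $Pu-F$ is supported in the interior of $K$ and annihilates $\V_K$, so it is zero. Two such solutions agree before the smaller of the two times $T$: apply Theorem \ref{thm:speed} to their difference, cut off just before that time. They therefore define $G^+F$.

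If $F\in C^\infty(\R;\V'_\loc)$ merely vanishes in the far past, take a locally finite partition of unity $\zeta_i\in C_c^\infty(N)$. By (G) the sum $\sum_iG^+(\zeta_iF)$ is locally finite. It is a smooth solution vanishing in the far past.

\emph{Step 3: Uniqueness.} It remains to show that a distribution $u$ with $Pu=0$ and $u=0$ for $t<t_0$ vanishes. Let $F\in\T$, and let $\chi$ be a step function for $(-\infty,t_0)$. Then $\chi G^-F\in\T^\circ$, and $F-P(\chi G^-F)$ is supported in $\{t<t_0\}$. Hence $\langle F,u\rangle=\langle P(\chi G^-F),u\rangle=0$.
\end{proof}

Let $G=G^+-G^-$. Let $\Sol$ be the space of solutions $u\in C^\infty(\R;\V_\loc)$ of $Pu=0$ whose support meets each slab $\{|t|\le T\}$ in a compact set.

\begin{lemma}\label{lem:exact}
The map $G\colon\T\to\Sol$ is onto, with kernel $P\T^\circ$, and $\langle F,GF'\rangle=-\langle F',GF\rangle$. For every step function $\chi$ and every $u\in\Sol$,
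\begin{equation}\label{eq:slice}
u=G[P,\chi]u.
\end{equation}
\end{lemma}
\begin{proof}
We have $[P,\chi]u=P(\chi u)=-P((1-\chi)u)\in\T$. By Theorem \ref{thm:green}, $G^+$ maps this to $\chi u$ and $G^-$ maps it to $-(1-\chi)u$. This gives \eqref{eq:slice}. If $GF=0$, then $G^+F=G^-F\in\T^\circ$, so $F\in P\T^\circ$. Conversely $G^\pm Pv=v$ on $\T^\circ$. Finally, $\langle F,G^+F'\rangle=\langle PG^-F,G^+F'\rangle=\langle F',G^-F\rangle$, since the supports of $G^-F$ and $G^+F'$ have compact intersection.
\end{proof}

\subsection*{Singularities}
\begin{theorem}[Propagation of positive frequency]\label{thm:prop}
Let $u\in\Dscr'(\R;\V_\loc)$ solve $Pu=0$. If $u$ has positive frequency on some nonempty open interval, then it has positive frequency on $\R$.
\end{theorem}
\begin{proof}
Call the interval $I$ and let $v=\Pi u$. By Lemma \ref{lem:Pi}(2), $v$ is smooth on $I$. By \eqref{eq:P}, $P=\sum_{j\le2}p_j(t)\partial_t^j$, where $\zeta p_j\in C^\infty(\R;\mathcal L(\V,\V'))$ for each $\zeta\in C_c^\infty(X)$. Also $\zeta p_j=\zeta p_j\zeta'$ if $\zeta'=1$ near $\supp\zeta$. Since $\Pi$ commutes with $\partial_t$ and with spatial cutoffs, Lemma \ref{lem:Pi}(1) gives
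\[
\zeta Pv=-\sum_{j\le2}[\Pi,\zeta p_j]\,\partial_t^j(\zeta'u)\in C^\infty(\R;\V').
\]
Let $\chi$ be a step function for $I$. Then $P(\chi v)=\chi Pv+[P,\chi]v$ is smooth, so $\chi v$ is smooth by Theorem \ref{thm:green}. In the same way $(1-\chi)v$ is smooth. Now apply Lemma \ref{lem:Pi}(2) on $\R$.
\end{proof}

We next compare positive frequency with the $b$-wave-front set. Call $p\in\bar M$ \emph{regular} if the following hold near $p$: the set $\bar\Omega$ is a smooth manifold, possibly with boundary, whose interior is $\Omega$; the tensor $\Gs$ is smooth; the form $b$ is given by smooth densities on $M$ and $\partial M$; and $\V$ agrees with $H_0^1(\Omega)$ or with $H^1(\Omega)$. There $P$ is a smooth normally hyperbolic operator with a Dirichlet or Robin condition. Let $\tilde V^\pm$ consist of the future and past causal covectors of $\Gs$ over $M$, and of their restrictions to $T\partial M$ over $\partial M$. As $\partial_t$ is timelike and tangent to the boundary,
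\begin{equation}\label{eq:sign}
\pm\tau>0\quad\text{on }\tilde V^\pm.
\end{equation}

Let $u\in\Dscr'(\R;\V_\loc)$ solve $Pu=0$. Near a regular boundary point take coordinates $(t,y,x)$, where $(y,x)$ are coordinates on $\bar\Omega$ and $x\ge0$. The boundary is non-characteristic, and we use the following facts from \cite[Section 18.3 and Theorem 20.1.14]{Hor}; see also \cite[Section 2]{CS}.
\begin{enumerate}[(a)]
\item $u$ is normally regular. It is a smooth function of $x$ with values in distributions of $(t,y)$, and $\WF_b(u)\subset T^*M\cup T^*\partial M$. It is smooth wherever $\WF_b(u)$ is empty.
\item A covector in $T_p^*\partial M\setminus0$ lies outside $\WF_b(u)$ exactly when the following holds for all cutoffs $\zeta$ supported close enough to $p$. The Fourier transform $\widetilde{\zeta u}(\tau,\eta;x)$ in $(t,y)$, and each of its $x$-derivatives, decreases rapidly in a fixed conic neighbourhood of the covector, uniformly in $x$.
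\item $\WF_b(u)\subset\tilde V^+\cup\tilde V^-$.
\end{enumerate}
Statement (c) is elliptic boundary regularity. It applies to both boundary conditions. Indeed, at a spacelike covector of $\partial M$, the decaying solution of the model equation in the normal variable is $e^{-sx}$ with $s>0$, and neither its value nor its derivative vanishes at $0$. At interior points the same statements hold with the variable $x$ omitted.

\begin{prop}\label{prop:WF}
Let $u\in\Dscr'(\R;\V_\loc)$ solve $Pu=0$. If $u$ has positive frequency, then $\WF_b(u)\subset\tilde V^+$ over the set of regular points. The converse holds if all points of $\bar M$ are regular.
\end{prop}
\begin{proof}
Let $u$ have positive frequency, and take $\zeta=\rho(t)\zeta_1(y,x)$. By the Cauchy--Schwarz inequality in $y$,
\[
\|\widetilde{\zeta u}(\tau,\eta;\cdot)\|_{L^2_x}\le C\|\widehat{\rho\zeta_1u}(\tau)\|_0.
\]
So the left side decreases rapidly in each cone $\tau\le-\eps|\eta|$. By (a), each $x$-derivative of $\widetilde{\zeta u}$ is polynomially bounded. The inequality $\|\partial_x^jv\|_{L^2}^2\le C\|v\|_{L^2}\|v\|_{H^{2j}}$ then gives rapid decrease of all derivatives. By (b), $\tau\ge0$ on $\WF_b(u)$, and (c) and \eqref{eq:sign} give the first claim.

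Conversely, assume $\WF_b(u)\subset\tilde V^+$. At each point, the directions with $\tau\le0$ form a compact set which misses $\WF_b(u)$. By (b), $\|\widetilde{\zeta u}(\tau,\eta;\cdot)\|_{H^1_x}$ decreases rapidly on $\{\tau\le0\}$ for all $\zeta$ supported near that point. Plancherel's theorem in $\eta$ shows that $\|\widehat{\zeta u}(\tau)\|_1$ decreases rapidly at $-\infty$. A partition of unity finishes the proof.
\end{proof}

\section{Quantum field theory for admissible systems}\label{sec:qft}

The field algebra $\mathfrak U$ is the unital $*$-algebra generated by symbols $\phi(F)$, linear in $F\in\T$, subject to
\[
\phi(F)^*=\phi(\bar F),\qquad\phi(Pv)=0\quad(v\in\T^\circ),\qquad[\phi(F),\phi(F')]=-\im\langle F,GF'\rangle.
\]
By Lemma \ref{lem:exact} it is the CCR algebra of the symplectic space of real elements of $\Sol$. By Theorem \ref{thm:green}, fields with causally disjoint supports commute. Let $\mathfrak W$ be the corresponding Weyl algebra. For compact $O\subset N$, let $\mathfrak W(O)$ be the subalgebra generated by the Weyl operators of the real $F\in\T_O$.

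Quasi-free states are taken to be centred. Such a state is given by a linear map $\Phi$ from $\T$ to a complex Hilbert space $\Hcal$, its \emph{one-particle distribution}. This map vanishes on $P\T^\circ$, and the two-point function $\omega_2(F,F')=(\Phi(\bar F),\Phi(F'))$ satisfies
\begin{equation}\label{eq:ccr}
\omega_2(F,F')-\omega_2(F',F)=-\im\langle F,GF'\rangle.
\end{equation}
The GNS representation $\pi_\omega$ acts on the symmetric Fock space over $\overline{\Phi(\T)}$. The state is pure if the images of the real test functions are dense in $\overline{\Phi(\T)}$; see \cite[Appendix A]{KW}.

\begin{definition}\label{def:had}
A quasi-free state is \emph{Hadamard} if $\Phi$ is continuous and, for all $\rho\in C_c^\infty(\R)$ and $\zeta\in C_c^\infty(X)$,
\begin{equation}\label{eq:had}
a_\Phi(\tau):=\sup_{\|f\|_{-1}\le1}\|\Phi(\rho e^{-\im\tau t}\zeta f)\|=O(|\tau|^{-\infty})\quad\text{as }\tau\to-\infty.
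\end{equation}
\end{definition}

For continuous $\Phi$ and $\xi\in\Hcal$, the form $u_\xi=(\xi,\Phi(\cdot))$ is a solution in $\Dscr'(\R;\V_\loc)$. Over the regular points, $\WF_b(\Phi)$ is the closure of the union of the sets $\WF_b(u_\xi)$; see \cite[Section 3]{CS}.

\begin{lemma}\label{lem:weak}
Let $\Phi$ be continuous. The state is Hadamard if and only if every $u_\xi$ has positive frequency. It suffices that \eqref{eq:had} hold for the cutoffs $\rho$ supported in one nonempty open interval.
\end{lemma}
\begin{proof}
Fix $\rho,\zeta$ and $j$. By the uniform boundedness principle, the vectors $|\tau|^j\Phi(\rho e^{-\im\tau t}\zeta f)$ with $\tau\le0$ and $\|f\|_{-1}\le1$ form a bounded set exactly when they form a weakly bounded set. This proves the first claim. The second follows from Theorem \ref{thm:prop}, applied to each $u_\xi$.
\end{proof}

\begin{prop}\label{prop:compare}
Every Hadamard state satisfies \eqref{eq:CS} over the set of regular points. In Example \ref{ex:smooth}, the algebra $\mathfrak U$ is generated by the fields smeared with $C_c^\infty(\bar M)$, and a quasi-free state is Hadamard if and only if $\Phi$ is a distribution on $\bar M$ satisfying \eqref{eq:CS}. For the Dirichlet condition, the algebra and its Hadamard states are thus those of \cite{CS}.
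\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{lem:weak} and Proposition \ref{prop:WF}. Now consider Example \ref{ex:smooth}. If $u\in\Sol$, then both $u$ and $\bar u$ have positive frequency. So $\WF_b(u)\subset\tilde V^+\cap\tilde V^-=\emptyset$, and $u$ is smooth. Hence $\Sol$ is the space of smooth, spatially compact solutions of the boundary problem, which identifies the algebras. Here $f\in C_c^\infty(\bar M)$ corresponds to $\gamma f\in\T$.

Since $Y=0$, the map $F\mapsto[P,\chi]GF$ takes $\T_O$ into the smooth functions supported in a fixed compact subset of $\bar M$. It is continuous by the closed graph theorem, and it does not change $\phi(F)$, by \eqref{eq:slice}. Therefore $\Phi$ is continuous on $\T$ exactly when it is continuous on $C_c^\infty(\bar M)$. Lemma \ref{lem:weak} and Proposition \ref{prop:WF} give the equivalence.
\end{proof}

\begin{remark}
In Example \ref{ex:smooth} the condition is therefore independent of the splitting $\R\times X$. For rough systems we regard the splitting as part of the data.
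\end{remark}

The singular part of a Hadamard state is universal. The proof adapts the symmetrisation in \cite[Section 5]{CS}.

\begin{theorem}\label{thm:univ}
Let $\omega,\omega'$ be Hadamard states and $w=\omega_2-\omega_2'$. For all cutoffs $\rho,\zeta$ and every $l$,
\[
|w(\rho\zeta F,\rho\zeta F')|\le C_l\|F\|_{H^{-l}(\R;\V')}\|F'\|_{H^{-l}(\R;\V')},\qquad F,F'\in C_c^\infty(\R;\V').
\]
\end{theorem}
\begin{proof}
Let $a=a_\Phi+a_{\Phi'}$. By continuity $a$ is polynomially bounded, so $r(\tau)=\sqrt{a(\tau)a(-\tau)}$ decreases rapidly at both ends. For unit vectors $f,f'\in\V'$,
\[
|w(\rho e^{-\im\tau t}\zeta f,\rho e^{-\im\tau't}\zeta f')|\le a(-\tau)a(\tau').
\]
By \eqref{eq:ccr} $w$ is symmetric, so $a(\tau)a(-\tau')$ is also a bound. The geometric mean of the two bounds is $r(\tau)r(\tau')$. Fourier inversion in $t$ now gives
\[
|w(\rho\zeta F,\rho\zeta F')|\le\int r(\tau)\|\hat F(\tau)\|_{-1}\de\tau\int r(\tau')\|\hat F'(\tau')\|_{-1}\de\tau',
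\]
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:transfer}
Consider two admissible systems with the same form domain, whose operators $P_1,P_2$ agree over a nonempty bounded open interval $I$. Identifying the fields smeared with test functions supported over $I$ gives an isomorphism of their algebras. It preserves Hadamard states. It maps each local algebra into a local algebra, and so does its inverse.
\end{lemma}
\begin{proof}
Let $F$ be supported over $I$. Then $G_1^+F-G_2^+F$ solves the homogeneous equation over $I$ and vanishes near the left end of $I$. Cutting it off near the right end and applying Theorem \ref{thm:green} shows that it vanishes over $I$. The same holds for the advanced solutions, so $G_1F=G_2F$ over $I$.

Let $\chi$ be a step function for $I$. By \eqref{eq:slice}, every element of $\Sol_j$ has the form $G_jF$ with $F$ supported over $I$, and is determined by its restriction to $I$. Hence $G_1F\mapsto G_2F$ is a well-defined symplectic isomorphism. It identifies $\phi_2(F)$, for any $F\in\T$, with $\phi_1([P_2,\chi]G_2F)$. The map $[P_2,\chi]G_2$ sends each $\T_O$ continuously into some $\T_{O'}$. This gives the claim on local algebras, and shows that $\Phi_2=\Phi_1[P_2,\chi]G_2$ is continuous if $\Phi_1$ is. As $\Phi_2=\Phi_1$ over $I$, Lemma \ref{lem:weak} shows that the Hadamard property is preserved. The roles of the two systems can be exchanged.
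\end{proof}

\section{The ultrastatic case}\label{sec:ultra}

Let $\V$ be any form domain, and let $k\ge e$ be a smooth Riemannian metric on $X$. Since $k$ is complete, the data
\begin{equation}\label{eq:ultra}
g_0=\de t^2-k,\qquad\Gs_0=g_0^{-1},\qquad b_0(u,v)=\int_\Omega uv\de\nu
\end{equation}
are admissible. Let $A\ge1$ be the self-adjoint operator on $L^2$ associated with the closure of the form $\int_\Omega(k^{-1}(\de u,\de v)+uv)\de\nu$ on $\V_c$. Put $\mathcal Q=\operatorname{dom}A^{1/2}$. Each inclusion $\V_K\to\mathcal Q$ is bounded. Multiplication by a cutoff $\zeta$ is bounded from $\mathcal Q$ to $\V$, and hence from $\V'$ to $\mathcal Q'$.

For $F\in\T$, the function
\[
u(t)=\int_{-\infty}^tA^{-1/2}\sin\big((t-s)\sqrt A\big)F(s)\de s
\]
lies in $C^\infty(\R;L^2)$ and solves $\ddot u+Au=F$. So $u=A^{-1}(F-\ddot u)\in C^\infty(\R;\mathcal Q)$, and $u=G^+F$ by uniqueness. It follows that $G$ is convolution with $A^{-1/2}\sin(t\sqrt A)$.

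\begin{theorem}\label{thm:ultra}
The formula
\[
\Phi_0(F)=\frac1{\sqrt2}\int_\R A^{-1/4}e^{\im t\sqrt A}F(t)\de t\in L^2
\]
defines a pure quasi-free Hadamard state of the system \eqref{eq:ultra}.
\end{theorem}
\begin{proof}
One integration by parts in $t$ shows that $\Phi_0$ maps $\T$ continuously into $L^2$. Two show that it annihilates $P\T^\circ$. The two-point function has kernel $\frac12A^{-1/2}e^{-\im(t-t')\sqrt A}$, which gives \eqref{eq:ccr}. Moreover
\begin{equation}\label{eq:Phi0}
\Phi_0(\rho e^{-\im\tau t}\zeta f)=2^{-1/2}A^{1/4}\hat\rho(\tau-\sqrt A)\,A^{-1/2}\zeta f,
\end{equation}
and $\|A^{-1/2}\zeta f\|_0\le C\|f\|_{-1}$. Hence $a_{\Phi_0}(\tau)\le C\sup_{s\ge1}s^{1/2}|\hat\rho(\tau-s)|$, which decreases rapidly as $\tau\to-\infty$.

For purity, let $\xi\in L^2$ satisfy $\operatorname{Re}(\xi,\Phi_0(F))=0$ for all real $F$, and put $\eta=A^{-1/4}\xi$. Taking $F=\rho(t)f$ with $f\in C_c^\infty(\Omega)$ gives
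\[
\cos(t\sqrt A)\operatorname{Re}\eta+\sin(t\sqrt A)\operatorname{Im}\eta=0\qquad\text{for all }t.
\]
Thus $\eta=0$ and $\xi=0$. So the images of the real test functions are dense in $L^2$.
\end{proof}

\section{Hadamard states}\label{sec:had}

\begin{lemma}\label{lem:deform}
For every admissible system there are an ultrastatic system \eqref{eq:ultra} and a third admissible system, both with the same form domain, whose operators satisfy $P'=P_0$ for $t<0$ and $P'=P$ for $t>1$.
\end{lemma}
\begin{proof}
Since $\partial_t$ is timelike, the $g$-causal covectors $\tau\de t+\eta$ satisfy $|\eta|_e\le C|\tau|$ over compact sets. We can therefore choose $k\ge e$ so large that every $g$-causal covector over $\{|t|\le2\}$ is $g_0$-causal. Take step functions $\chi_1$ for $(-2,-1)$ and $\chi_2$ for $(0,1)$, and put
\[
g'^{-1}=\chi_1g^{-1}+(1-\chi_1)g_0^{-1},\qquad(\Gs',b')=\chi_2(\Gs,b)+(1-\chi_2)(\Gs_0,b_0).
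\]
The form $g'^{-1}$ is positive on $\de t$ and negative definite on $T^*X$. So $g'$ is Lorentzian, with $\de t$ and $\partial_t$ timelike.

For $t\ge-2$ every $g$-causal covector is $g'$-causal. By duality, every $g'$-causal vector is $g$-causal there. For $t\le-2$ we have $g'=g_0$. Cutting curves at $t=-2$, we see that the $g'$-causal curves issuing from a compact set stay in a compact set over bounded times. The causal shadows are closed by the Arzel\`a--Ascoli theorem. This proves (G).

Condition (B) and the bounds in (C) are preserved by convex combinations. Let $\alpha$ be a $g'$-causal covector. If $t\le0$, then $\alpha$ is $g_0$-causal and $\Gs'=\Gs_0$. If $t\ge0$, then $\alpha$ is $g$-causal, so $\Gs(\alpha,\alpha)\ge0$, and also $\Gs_0(\alpha,\alpha)\ge0$ for $t\le1$. In all cases $\Gs'(\alpha,\alpha)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem (A)]
Apply Lemma \ref{lem:transfer} to $P_0,P'$ over $(-1,0)$, and then to $P',P$ over $(1,2)$. The resulting isomorphism comes from a symplectic map, so it preserves pure quasi-free states. It carries the state of Theorem \ref{thm:ultra} to a Hadamard state of the given system. The statement about regular points is Proposition \ref{prop:compare}.
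\end{proof}

\begin{remark}\label{rem:robin}
Consider the Robin problem in Example \ref{ex:smooth}. In $M\times M$, condition \eqref{eq:CS} and the Cauchy--Schwarz inequality show that $\WF(\omega_2)$ contains only pairs whose first covector is past-directed or zero and whose second is future-directed or zero \cite{SVW}. For the transposed kernel the orientations are reversed, so the two wave-front sets are disjoint. By \eqref{eq:ccr}, $\WF(\omega_2)$ is exactly the part of $\WF(G)$ with the first orientation. Whenever the description of $\WF(G)$ by broken rays in \cite{CDJ} applies, our states therefore satisfy the wave-front set condition used there. No assumption on deformations or on a static spectrum is needed.
\end{remark}

\section{Local quasi-equivalence}\label{sec:lqe}

Two states are \emph{quasi-equivalent on $O$} if the map $\pi_\omega(B)\mapsto\pi_{\omega'}(B)$, $B\in\mathfrak W(O)$, extends to an isomorphism of the generated von Neumann algebras. For a quasi-free state let $\Hcal_O=\overline{\Phi(\T_O)}$. The Fock space factorises according to $\Hcal_O\oplus\Hcal_O^\perp$, and $\mathfrak W(O)$ acts on the first factor, with cyclic vacuum. So $\pi_\omega|_{\mathfrak W(O)}$ is a multiple of the GNS representation of $\omega|_{\mathfrak W(O)}$, and it suffices to compare the restricted states.

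Let $\mathcal K$ be the closure of $\{\Phi(F):F\in\T_O\text{ real}\}$, a real Hilbert space with scalar product $\operatorname{Re}(\cdot,\cdot)$. The theorem of Araki and Yamagami \cite{AY}, which allows a degenerate commutator form, says that the restricted states are quasi-equivalent if and only if both of the following hold.
\begin{enumerate}
\item The seminorms $\|\Phi(F)\|$ and $\|\Phi'(F)\|$ are equivalent on real $F\in\T_O$.
\item The positive operators $S,S'$ representing $\omega_2(\bar F,F')$ and $\omega_2'(\bar F,F')$ on the complexification of $\mathcal K$ satisfy $S^{1/2}-S'^{1/2}\in\Sch_2$.
\end{enumerate}
The operator $S-S'$ represents the real symmetric form $w=\omega_2-\omega_2'$. Condition (2) holds if $S-S'\in\Sch_1$, by the inequality $\|S^{1/2}-S'^{1/2}\|_{\Sch_2}^2\le\|S-S'\|_{\Sch_1}$ of Powers and St\o rmer \cite{PS}. In the other direction, (2) implies $S-S'\in\Sch_2$, because $S$ and $S'$ are bounded.

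\subsection*{Sufficiency of the Schatten condition}
\begin{proof}[Proof of Theorem (B), (ii)$\Rightarrow$(i)]
Fix $O$, a step function $\chi$, and $\rho\in C_c^\infty(\R)$ equal to $1$ near $\supp\dot\chi$. Choose a compact $K$ such that $\rho GF$ is supported in $\R\times K$ for all $F\in\T_O$, and a cutoff $\zeta$ equal to $1$ near $K$. Put $R=[P,\chi]$. By \eqref{eq:P},
\begin{equation}\label{eq:R}
Rz=\partial_t(\dot\chi\ms z)+\dot\chi\ms\dot z+\dot\chi\cs z-\dot\chi\cs^tz.
\end{equation}
For real $F\in\T_O$ write $z_F=\rho GF$. By Lemma \ref{lem:exact},
\begin{equation}\label{eq:zF}
F-Rz_F\in P\T^\circ,\qquad Rz_F=\rho\zeta Rz_F,\qquad z_F=(\rho\zeta G\rho\zeta)Rz_F.
\end{equation}
For integers $l\ge0$, let $\mathcal Z_l$ be the closure of the space of all $z_F$ in $H^{-l}(\R;\V_K)$.

\emph{Step 1: Equivalence of the norms.} By \eqref{eq:zF}, $w(F,F')=w(Rz_F,Rz_{F'})$. Since $R$ is bounded from $H^{-l}(\R;\V_K)$ to $H^{-l-1}(\R;\V')$, Theorem \ref{thm:univ} gives
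\begin{equation}\label{eq:upper}
|w(F,F')|\le C_l\|z_F\|_{\mathcal Z_l}\|z_{F'}\|_{\mathcal Z_l}\qquad\text{for every }l.
\end{equation}
For a bound in the other direction we use the commutation relation. By \eqref{eq:ccr} and the continuity of $\Phi$, there is $l_0$ such that, for all real $F''\in C_c^\infty(\R;\V')$,
\[
|\langle F'',z_F\rangle|=|\langle\rho\zeta F'',GF\rangle|\le2\|\Phi(\rho\zeta F'')\|\,\|\Phi(F)\|\le C\|F''\|_{H^{l_0}(\R;\V')}\|\Phi(F)\|.
\]
That is,
\begin{equation}\label{eq:lower}
\|z_F\|_{\mathcal Z_{l_0}}\le C\|\Phi(F)\|.
\end{equation}
Together, \eqref{eq:upper} and \eqref{eq:lower} give $\|\Phi'(F)\|^2=\|\Phi(F)\|^2-w(F,F)\le C\|\Phi(F)\|^2$. Exchanging the states proves (1). This step does not use (ii).

\emph{Step 2: The inclusions $\mathcal Z_l\to\mathcal Z_{l+4}$.} By (ii), the map $\iota\colon\V\to L^2$, $v\mapsto\zeta v$, lies in $\Sch_p$ for some $p\in[2,\infty)$. Multiplication by $\rho$ is Hilbert--Schmidt from $H^s(\R)$ to $H^{s-1}(\R)$, since its kernel $\langle\tau\rangle^{s-1}\hat\rho(\tau-\tau')\langle\tau'\rangle^{-s}$ is square-integrable. So the tensor products
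\[
\rho\otimes\iota\colon H^s(\R;\V)\to H^{s-1}(\R;L^2),\qquad\rho\otimes\iota^t\colon H^s(\R;L^2)\to H^{s-1}(\R;\V')
\]
lie in $\Sch_p$.

The first three terms of \eqref{eq:R} are bounded from $H^{-l}(\R;\V_K)$ to $H^{-l-1}(\R;L^2)$, and their values are unchanged by $\rho\zeta$. As maps into $H^{-l-2}(\R;\V')$ they therefore factor through $\rho\otimes\iota^t$. The last term factors through $\rho\otimes\iota$. Hence $R\colon H^{-l}(\R;\V_K)\to H^{-l-2}(\R;\V')$ lies in $\Sch_p$.

By \eqref{eq:energy}, $\rho\zeta G\rho\zeta$ is bounded from $H^{l+4}(\R;\V')$ to $H^{l+2}(\R;\V)$. It is antisymmetric, so it is also bounded from $H^{-l-2}(\R;\V')$ to $H^{-l-4}(\R;\V)$. The last identity in \eqref{eq:zF} now shows that the inclusion $\mathcal Z_l\to\mathcal Z_{l+4}$ lies in $\Sch_p$, with $p$ independent of $l$.

\emph{Step 3: The trace class property.} Choose an integer $n\ge p/2$. By \eqref{eq:lower}, Step 2 and H\"older's inequality for Schatten classes, $\Phi(F)\mapsto z_F$ extends to a Hilbert--Schmidt operator $D\colon\mathcal K\to\mathcal Z_{l_0+4n}$. By \eqref{eq:upper}, $w$ is represented on $\mathcal K$ by $D^*WD$, with $W$ bounded. So $S-S'\in\Sch_1$, and (2) follows.
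\end{proof}

\subsection*{Necessity of the Schatten condition}
\begin{proof}[Proof of Theorem (B), (i)$\Rightarrow$(ii)]
Quasi-equivalence passes to subalgebras. By Lemmas \ref{lem:transfer} and \ref{lem:deform}, property (i) therefore holds for an ultrastatic system with the same form domain. We work with that system. Fix a compact $K$, and let $1_K$ be multiplication by its indicator function.

\emph{Step 1: A family of Hadamard states.} Let $n\colon[1,\infty)\to[0,\infty)$ be bounded, Borel and rapidly decreasing. Put $B=A^{1/4}n(\sqrt A)$ and
\[
\Phi_n(F)=\Phi_0(F)\oplus2^{-1/2}B\Phi_0(F)\oplus2^{-1/2}\,\overline{B\Phi_0(\bar F)}.
\]
The last two summands add a symmetric form to the two-point function of $\Phi_0$. So $\Phi_n$ defines a quasi-free state. By \eqref{eq:Phi0}, they contribute to $a_{\Phi_n}(\tau)$ at most $C\sup_{s\ge1}s\,n(s)|\hat\rho(\pm\tau-s)|$, which decreases rapidly at both ends. The state is therefore Hadamard.

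On real test functions the added form is $\operatorname{Re}(B\Phi_0(F),B\Phi_0(F'))$. Take $O=[-1,1]\times K$, and let $\mathcal K$ be the real Hilbert space defined by $\Phi_0$ and $O$. By (i), the added form is Hilbert--Schmidt on $\mathcal K$, which means that $B|_{\mathcal K}\in\Sch_4$. For real $f\in L^2$, take $F=\rho(t)1_Kf$ and let $\rho$ tend to the Dirac measure at $0$. This shows that $A^{-1/4}1_Kf\in\mathcal K$. We conclude that
\begin{equation}\label{eq:S4}
n(\sqrt A)1_K\in\Sch_4\qquad\text{for every such }n.
\end{equation}

\emph{Step 2: A polynomial bound.} Let $E_\lambda$ be the spectral projection of $\sqrt A$ for $[1,\lambda]$. We claim that $\|E_\lambda1_K\|_{\Sch_4}\le C\lambda^a$ for some $a>0$. Otherwise there are $\lambda_j\ge2^j$ with $\|E_{\lambda_j}1_K\|_{\Sch_4}\ge j\lambda_j^j$. The function $n=\sum_{j\ge1}\lambda_j^{-j}1_{[1,\lambda_j]}$ is bounded and rapidly decreasing, and
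\[
\|n(\sqrt A)1_K\|_{\Sch_4}\ge\lambda_j^{-j}\|E_{\lambda_j}1_K\|_{\Sch_4}\ge j\qquad\text{for all }j.
\]
This contradicts \eqref{eq:S4}.

\emph{Step 3: Singular values.} Let $\iota_K\colon\V_K\to L^2$ be the embedding. Since $\|A^{1/2}v\|_0\le C\|v\|_1$ on $\V_K$, we have $\|(1-E_\lambda)\iota_K\|\le C/\lambda$. Also $E_\lambda\iota_K=E_\lambda1_K\iota_K$. Hence the singular values satisfy
\[
s_j(\iota_K)\le C\lambda^aj^{-1/4}+C\lambda^{-1}\qquad\text{for all }\lambda\ge1.
\]
The choice $\lambda=j^{1/(4a+4)}$ gives $s_j(\iota_K)\le Cj^{-1/(4a+4)}$. So $\iota_K\in\Sch_p$ for $p>4a+4$.
\end{proof}

\begin{corollary}
Suppose that $\V=H_0^1(\Omega)$ with $\Omega$ arbitrary, or that $\Omega$ is locally Lipschitz with $\V$ arbitrary. Then all quasi-free Hadamard states are quasi-equivalent on every compact region. If moreover $\bar\Omega$ is compact, all pure quasi-free Hadamard states have unitarily equivalent GNS representations. These conclusions apply in particular to the Dirichlet--Hadamard states of \cite{CS}.
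\end{corollary}
\begin{proof}
Extension by zero in the first case, and a Sobolev extension operator in the second, map $\V_K$ boundedly into the $H^1$ functions on $X$ supported in a fixed compact set. By Weyl's law, (ii) holds with any $p>\dim X$. If $\bar\Omega$ is compact, then $\mathfrak W=\mathfrak W([-1,1]\times\bar\Omega)$ by \eqref{eq:slice}, and quasi-equivalent irreducible representations are unitarily equivalent. The last assertion follows from Proposition \ref{prop:compare}.
\end{proof}

\begin{example}
There are bounded domains $\Omega\subset\R^2$, such as those made of rooms and passages, whose Neumann Laplacian has essential spectrum \cite{HSS}. For them the embedding $H^1(\Omega)\to L^2(\Omega)$ is not compact. The Neumann field on the subset $\R\times\Omega$ of Minkowski space then has pure Hadamard states, by Theorem (A). By Theorem (B), it also has two quasi-free Hadamard states which fail to be quasi-equivalent on a compact region.
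\end{example}

\begin{thebibliography}{99}
\bibitem{AFS} L. Ak\'e Hau, J. L. Flores and M. S\'anchez, \emph{Structure of globally hyperbolic spacetimes-with-timelike-boundary}, Rev. Mat. Iberoam. 37 (2021), 45--94.
\bibitem{AY} H. Araki and S. Yamagami, \emph{On quasi-equivalence of quasifree states of the canonical commutation relations}, Publ. Res. Inst. Math. Sci. 18 (1982), 283--338.
\bibitem{CS} A. P. Contini and A. Strohmaier, \emph{Hadamard states for spacetimes with timelike boundaries}, arXiv:2609.13358.
\bibitem{CDJ} B. Costeri, C. Dappiaggi and B. A. Ju\'arez-Aubry, \emph{The Hadamard parametrix on globally hyperbolic spacetimes with Robin boundary conditions: Fundamental solutions and Hadamard states}, arXiv:2609.24465.
\bibitem{CDJS} B. Costeri, C. Dappiaggi, B. A. Ju\'arez-Aubry and R. D. Singh, \emph{The Hadamard parametrix on half-Minkowski with Robin boundary conditions: Fundamental solutions and Hadamard states}, arXiv:2509.26035.
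\bibitem{FJR} C. J. Fewster, D. W. Janssen and K. Rejzner, \emph{Edge modes and Hadamard states for quantum electromagnetism}, arXiv:2611.36243.
\bibitem{FNW} S. A. Fulling, F. J. Narcowich and R. M. Wald, \emph{Singularity structure of the two-point function in quantum field theory in curved spacetime, II}, Ann. Physics 136 (1981), 243--272.
\bibitem{GW} O. Gannot and M. Wrochna, \emph{Propagation of singularities on AdS spacetimes for general boundary conditions and the holographic Hadamard condition}, J. Inst. Math. Jussieu 21 (2022), 67--122.
\bibitem{HSS} R. Hempel, L. A. Seco and B. Simon, \emph{The essential spectrum of Neumann Laplacians on some bounded singular domains}, J. Funct. Anal. 102 (1991), 448--483.
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{KW} B. S. Kay and R. M. Wald, \emph{Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon}, Phys. Rep. 207 (1991), 49--136.
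\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.
\bibitem{PS} R. T. Powers and E. St\o rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. 16 (1970), 1--33.
\bibitem{Rad} M. J. Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Comm. Math. Phys. 179 (1996), 529--553.
\bibitem{SV} H. Sahlmann and R. Verch, \emph{Passivity and microlocal spectrum condition}, Comm. Math. Phys. 214 (2000), 705--731.
\bibitem{SS} Y. Sanchez Sanchez and E. Schrohe, \emph{Adiabatic ground states in non-smooth spacetimes}, arXiv:2207.01429.
\bibitem{SVW} A. Strohmaier, R. Verch and M. Wollenberg, \emph{Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh--Schlieder theorems}, J. Math. Phys. 43 (2002), 5514--5530.
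\bibitem{Vas} A. Vasy, \emph{Propagation of singularities for the wave equation on manifolds with corners}, Ann. of Math. 168 (2008), 749--812.
\bibitem{Ver} R. Verch, \emph{Local definiteness, primarity and quasiequivalence of quasifree Hadamard quantum states in curved spacetime}, Comm. Math. Phys. 160 (1994), 507--536.
\bibitem{Wro} M. Wrochna, \emph{The holographic Hadamard condition on asymptotically anti-de Sitter spacetimes}, Lett. Math. Phys. 107 (2017), 2291--2331.
\end{thebibliography}

\end{document}
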